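# Determinant-zero unitaries in simple pure C\*-algebras are single commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a separable, simple, pure C\*-algebra of stable rank one whose 2-quasitracial states are traces. Ng and Robert proved that a product of $k$ unitary exponentials with de la Harpe–Skandalis determinant zero is a product of $7k+29$ commutators. We prove that, if $A$ is unital, one commutator suffices for every $k$. Without a unit, we obtain a bound independent of $k$.

## 1. Introduction

Write $U(A)$ for the unitary group of $A$ (the unitaries in $1+A$ if $A$ is non-unital), $U^0(A)$ for its identity component, and $(v,w)=vwv^{-1}w^{-1}$. Let $\Delta$ be the universal de la Harpe–Skandalis determinant. It is a homomorphism on $U^0(A)$. For $u=\prod_j e^{2\pi ih_j}$, we have $\Delta(u)=0$ if and only if some $x\in K_0(A)$ satisfies $\sum_j\tau(h_j)=\tau(x)$ for every bounded trace $\tau$.

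Call $A$ *regular* if it is separable, simple, pure and of stable rank one.

**Theorem NR** ([NR, Theorem 1.1]). *Let $A$ be regular, with every 2-quasitracial state a trace. If $u\in U^0(A)$ is a product of $k$ exponentials and $\Delta(u)=0$, then $u$ is a product of $7k+29$ commutators of elements of $U^0(A)$.*

This is the best bound I know for this class. Earlier results cover smaller classes: simple AF algebras [HS], where four commutators suffice for invertibles; certain AH algebras [Th]; and certain TAI and real rank zero algebras [Ng]. Non-simple pure algebras are studied in [NR2].

Two single-commutator theorems appeared recently. One concerns *additive* commutators in a class containing the UHF and irrational rotation algebras [SC]. The other concerns unitaries in $\mathrm{II}_1$ factors [UC]. I know of no earlier single-commutator theorem for the unitary group of a regular C\*-algebra, even a UHF algebra.

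**Theorem A.** *Let $A$ be unital and regular, with every 2-quasitracial state a trace. If $u\in U^0(A)$ and $\Delta(u)=0$, then $u=(v,w)$ for some $v,w\in U^0(A)$.*

This is optimal. It applies to UHF algebras, irrational rotation algebras, the Jiang–Su algebra and $C_r^*(\mathbb F_\infty)$.

**Theorem B.** *In any regular C\*-algebra $A$, unital or not, every element of $U^0(A)$ is a product of four exponentials. Hence, under exactly the hypotheses of Theorem NR, $57$ commutators suffice for every $k$.*

Sharper exponential rank bounds are known for rationally TAI algebras [L3] and certain reduced free products [ELN]. Theorem B is used to prove Theorem A. I do not obtain a single commutator in the non-unital case.

To prove Theorem A, we approximate $u$ by $b^{-1}a$, where $a$ and $b$ are built from matrix models and are conjugate outside a part of small trace. An inverse function theorem, whose radius is independent of the approximation, moves the error into that small part. One of the models then absorbs the remaining discrepancy exactly. The last step uses the classical conjugacy of weighted cyclic shifts, in the spirit of the displacement trick of [BIP].

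## 2. Tools

Let $A$ be regular. Its nonzero hereditary subalgebras are also regular. A *quasitrace* means a nonzero, densely finite, lower semicontinuous 2-quasitrace. A *module* means a countably generated Hilbert $A$-module.

The rank of a module $H$ is the function $\operatorname{rk}H(\tau)=d_\tau([H])$. "Continuous rank" includes finiteness. Call $H$ *soft* if $\mathcal K(H)$ is nonzero and non-unital. If $H\subseteq A$ is a closed right ideal, we regard $\mathcal K(H)$ as a hereditary subalgebra of $A$.

**(T1)** Every strictly positive continuous linear function on the quasitraces is the rank of a soft module, unique up to isomorphism. If $\operatorname{rk}H<\operatorname{rk}H'$ everywhere, then $H$ embeds in $H'$. This is the computation of the Cuntz semigroup recalled in [NR, §4], together with [CEI, Theorem 3]. If $H$ has continuous rank, Dini's theorem shows that the quasitraces of an increasing approximate unit of $\mathcal K(H)$ converge to $\operatorname{rk}H$ uniformly on a compact base of the cone.

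**(T2)** Let $D\neq0$ be hereditary in $A$. Then $K_*(D)\cong K_*(A)$, and $U(D)/U^0(D)\cong K_1(D)$ by [Ri]. So $U(D)\cap U^0(A)=U^0(D)$. If $A$ is unital, bounded traces and quasitraces of $D$ extend to bounded ones on $A$. In that case, an element of $U^0(D)$ with determinant zero in $A$ has determinant zero in $D$.

**(T3)** Suppose the module $A$ has continuous rank, for example that $A$ is unital. The set $QT_1$ of quasitraces of norm one is then compact. Let $u\in U^0(A)$, $\varepsilon>0$, and let $Z\subseteq\mathbb T\setminus\{1\}$ be finite. There are a finite set $S\subseteq \mathbb T\setminus Z$ containing $1$, and $u_k\in U^0(A)$ with $\|u_k-u\|<\varepsilon$, such that
$$\sup_{\tau\in QT_1}\tau(\psi(u_k))\to0\qquad\text{for all }\psi\in C(\mathbb T)_+\text{ vanishing on }S.$$

Indeed, the quotient of $\ell^\infty(A)$ by the uniform quasitrace-kernel ideal has real rank zero ([FL]; [Fu, Theorem A]). By [L1], the image $\bar u$ of $u$ is a limit of unitaries $\bar ue^{i\bar h}$ of finite spectrum, with $\bar h$ small and in the quotient. Move their eigenvalues off $Z$, and lift $\bar h$.

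## 3. Proof of Theorem B

For a normal element $x$, let $\mu_\tau^x$ be its spectral measure with respect to $\tau$.

**Lemma 3.1.** *Let $A$ be regular with continuous rank, and let $Z\subseteq\mathbb T\setminus\{1\}$ be finite. The unitaries with $\mu^u_\tau(Z)=0$ for all $\tau$ are dense in $U^0(A)$. The analogous statement holds in $A_{sa}$ for finite $Z\subseteq\mathbb R\setminus\{0\}$.*

*Proof.* Consider those $u$ for which some $\psi\in C(\mathbb T)_+$, with $\psi(1)=0$ and $\psi|_Z=1$, satisfies $\sup_{QT_1}\tau(\psi(u))<1/k$. They form an open set, which is dense by (T3). Apply Baire's theorem. For selfadjoint $h$, apply this result to $e^{ith}$ with $t$ small and take logarithms. ∎

Fix a soft module $\mathcal E$ of continuous rank. By (T1), every module of continuous rank is a direct summand of some $\mathcal E^n$. Conversely, such summands have continuous rank, because ranks are lower semicontinuous. Rank is injective on $K_0(\mathcal L(\mathcal E))$: summands of equal rank become isomorphic after adding $\mathcal E$.

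Let $\pi$ denote the quotient map by the compact operators. Suppose that $H$ has continuous rank, $a\in\mathcal L(H)$, and $\pi(a)$ is a projection. We call $\rho$ a *virtual rank* of $a$ if $[\pi(a)]=\pi_*(\xi)$ for some $\xi\in K_0(\mathcal L(\mathcal E))$ of rank $\rho$. Virtual ranks add under direct sums. If $H$ is soft, then $\mathcal L(H)$ is a full corner of $M_n(\mathcal L(\mathcal E))$, so we may use $H$ in place of $\mathcal E$.

**Lemma 3.2.**

(a) *Let $b\in A$ be a positive contraction such that $H_1=\overline{bA}$ and $H=\overline{(b-b^2)A}$ have continuous rank. Then $(1-b)|_H$ has virtual rank $\operatorname{rk}H_1$, and $b|_H$ has virtual rank $\operatorname{rk}H-\operatorname{rk}H_1$.*

(b) *Let $H\subseteq A$ be soft of continuous rank, and let $0\le a\le1$ in $\mathcal L(H)$. Suppose that $\pi(a)$ is a projection other than $0,1$, and that $a$ has a virtual rank $\rho$ with $0<\rho<\operatorname{rk}H$. Then $e^{2\pi ia}$ is joined to $1$ in $U(\mathcal K(H))$ by a path of length at most $2\pi$.*

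*Proof.* (a) The map $x\mapsto(b^{1/2}x,(1-b)^{1/2}x)$ is an adjointable isometry $H_1\to H_1\oplus H$. Its range projection equals $0\oplus(1-b)|_H$ modulo compact operators.

(b) By (T1), $\mathcal K(H)$ has continuous scale. Hence $\mathcal L(H)/\mathcal K(H)$ is simple and purely infinite [L2]. Also by (T1), $H$ is the sum of soft modules of ranks $\rho$ and $\operatorname{rk}H-\rho$. Let $p$ be the projection onto the first.

The projections $\pi(p)$ and $\pi(a)$ are nontrivial and have the same $K_0$-class. By [Cu], they are conjugate by a unitary in the identity component. Lifting that unitary and conjugating $p$, we may assume $a-p\in\mathcal K(H)$. Take the path $e^{2\pi i(p+t(a-p))}$, noting that $\|a-p\|\le1$. ∎

*Proof of Theorem B.* We show that each $u\in U^0(A)$ is a limit of unitaries $e^{ih}u'$, with $u'$ joined to $1$ by a path of length at most $2\pi$. This suffices: some $e^{-ih}u$ is then joined to $1$ by a path of length less than $3\pi$, and so is a product of three exponentials.

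**Reduction to continuous rank.** Suppose $A$ is non-unital, with strictly positive element $e$. We may assume $u\in U^0(\operatorname{her}((e-\eta)_+))$ for some $\eta>0$. Since $0$ is not isolated in the spectrum of $e$, some $\psi\in C_c(0,\infty)_+$ satisfies
$$d_\tau((e-\eta)_+)<\tau(\psi(e))<d_\tau(e)\qquad\text{for all }\tau.$$
Thus there are embeddings $\overline{(e-\eta)_+A}\to H\to A$, with $H$ of continuous rank. By stable rank one, their composite is a pointwise limit of left multiplications by unitaries. So $u$ is approximately unitarily equivalent to an element of $U^0(\mathcal K(H))$. We may therefore assume that $A$ has continuous rank.

**Concentrating on an arc.** Fix an open arc $I$ with $1\notin\bar I$. By Lemma 3.1, we may assume its endpoints are null for all $\mu^u_\tau$. We may also assume $\operatorname{sp}u=\mathbb T$, since otherwise $u$ is an exponential. The spectral right ideal $H_I$ of $u$ over $I$ is then soft and has continuous rank $r$.

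Collapse a tiny arc outside $\bar I\cup\{1\}$ by functional calculus. Now $u$ acts as a scalar on a nonzero hereditary subalgebra $D$ orthogonal to $\mathcal K(H_I)$. Shrink $D$ so that $\overline{DA}$ has continuous rank less than $r/8$.

Let $a_I\in\mathcal L(H_I)$ be obtained by applying an orientation-preserving homeomorphism $I\to(0,1)$ to $u$. Then $\pi(a_I)$ is a projection. It is neither $0$ nor $1$, since $I\subseteq\operatorname{sp}u$.

The unitary $u_1=e^{2\pi ia_I}\in1+\mathcal K(H_I)$ is a degree-one function of $u$. So $u=e^{ik}u_1$, where $k\in A_{sa}$ is a function of $u$. By (T2), $[u_1]=0$ in $K_1(\mathcal K(H_I))$. The six-term exact sequence now shows that $a_I$ has a virtual rank $\rho$.

**Correcting the virtual rank.** The functions $\tau\mapsto\tau(h_0)$, for $h_0\in D_{sa}$, are uniformly dense in the continuous affine functions on $QT_1$. To see this, write such a function as $N(r_+-r_-)$ with $r_\pm>0$ small. Embed modules of ranks $r_\pm$ orthogonally in $\overline{DA}$, and use their approximate units.

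Choose $h_0\in D_{sa}$ with
$$|\tau(h_0)-(\rho-r/2)(\tau)|<r(\tau)/4\qquad\text{for all }\tau.$$
By Lemma 3.1 in $D$, we may assume that all nonzero integers are null for all $\mu_\tau^{h_0}$. Put $h=(h_0-1)_+-(h_0+1)_-$. The spectral right ideals $H_j$ of $h$ over $(j,j+1)$ have continuous rank.

Apply Lemma 3.2(a) to $b=\min((h-j)_+,1)$ for $j\ge0$, and to $b=\min((j+1-h)_+,1)$ for $j<0$. It shows that $(h-j)|_{H_j}$ has virtual rank
$$-\mu^h_\tau([j+1,\infty))\quad(j\ge0),\qquad \mu_\tau^h((-\infty,j+1))\quad(j<0).$$
Hence $a=a_I\oplus\bigoplus_j(h-j)|_{H_j}$ has virtual rank $\rho(\tau)-\int\lfloor t\rfloor\,d\mu_\tau^h(t)$. The integral differs from $\tau(h_0)$ by at most $2\operatorname{rk}\overline{DA}<r/4$. So this virtual rank lies strictly between $0$ and $r$.

Lemma 3.2(b) therefore applies to $u'=e^{2\pi ia}=u_1e^{2\pi ih}$. Finally, $k$ acts as a scalar on $D$, so $u=e^{i(k-2\pi h)}u'$.

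The last assertion of Theorem B follows from Theorem NR with four exponentials. ∎

## 4. Theorem A for scalars

From now on, $A$ satisfies the hypotheses of Theorem A, and $T(A)$ is its simplex of tracial states.

Suppose $u=e^{2\pi i\theta}1$ with $0<\theta<1$ and $\Delta(u)=0$. Some $x\in K_0(A)$ then satisfies $\tau(x)=\theta$ for all $\tau\in T(A)$.

Give $\mathbb Z^2$ the strict order from the state $(i,j)\mapsto i+j\theta$, with unit $(1,0)$. This ordered group is simple, weakly unperforated and torsion-free. By the range theorem ([El]; [GLN, §13]), it is $K_0(B)$ for a unital, simple, monotracial, $\mathcal Z$-stable inductive limit $B$ of one-dimensional NCCW complexes with trivial $K_1$.

Robert's theorem [Ro, Theorem 1.0.1 and §6] realizes every compatible unital morphism of $K_0$ and traces, from such a $B$ to $A$, by a unital homomorphism. Apply it to $(i,j)\mapsto i[1]+jx$ to obtain $B\to A$.

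The rotation algebra $A_\theta$, rational or irrational, is nuclear and satisfies the UCT. Its $K_0$-group has a basis $[1],[e]$, and its canonical faithful trace takes the value $\theta$ on $[e]$. By [CGSTW, Theorems B and 3.9], every compatible unital morphism of $K$-theory and traces from $A_\theta$ to $B$, for which the pulled-back trace is faithful, is realized by a unital embedding. Use this identification of $K_0$-groups, the zero map on $K_1$, and the canonical trace.

The generators of $A_\theta$ have commutator $e^{2\pi i\theta}$, and $U(B)$ is connected. Their images in $A$ prove Theorem A for $u$.

## 5. Matrix models

Fix a non-scalar $u\in U^0(A)$ with $\Delta(u)=0$. At least one of the following holds, and we fix one that does.

* **Case 1.** $\operatorname{sp}u$ has two distinct isolated points $\zeta_1,\zeta_2$.
* **Case 2.** $\operatorname{sp}u$ has two distinct accumulation points $\zeta_1,\zeta_2$.

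Put $\delta=|\zeta_1-\zeta_2|/2$. We identify subspaces of $\mathbb C^m$ with their projections.

### 5.1 Two lemmas on conjugacy classes

For even $m$, call a conjugacy class of $U(m)$ *spread* if its eigenvalues can be paired so that the members of each pair are at distance at least $\delta$.

**Lemma 5.1.** *There is $K$, depending only on $\delta$, such that every product of $K$ spread classes in $U(m)$ is a full coset of $SU(m)$.*

*Proof.* Let $C_\theta\subseteq SU(2)=S^3$ be the class with eigenvalues $e^{\pm i\theta}$, where $0\le\theta\le\pi$. By spherical geometry, $C_\theta C_{\theta'}$ is the union of the $C_\varphi$ with
$$|\theta-\theta'|\le\varphi\le\min(\theta+\theta',\,2\pi-\theta-\theta').$$
If $\theta,\theta'\in[\delta/2,\pi-\delta/2]$, this union contains a ball of radius $\delta/2$. Radii add when balls are multiplied. So any product of $k=2\lceil2\pi/\delta\rceil$ spread classes of $U(2)$ is a coset of $SU(2)$.

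Let $T_1$ be the torus of diagonal unitaries with determinant one on each coordinate pair $(1,2),(3,4),\dots$. Define $T_2$ using the pairs $(2,3),\dots,(m,1)$; this even–odd splitting is as in [HS]. For $i=1,2$, a product of $k$ spread classes contains $t_iT_i$ for some diagonal $t_i$. Since $T_1T_2$ is the diagonal torus of $SU(m)$, conjugation invariance shows that $K=2k$ works. ∎

Let $U\in U(m)$ have simple spectrum, with unit eigenvectors $f_1,\dots,f_m$. Say that a subspace $E$ *separates* $U$ if the operators $Ef_if_i^*E$ are linearly independent. Put $L=2K$ and $q=\lceil\sqrt m\rceil$.

**Lemma 5.2.** *Let $C_1,\dots,C_L$ be spread classes with simple spectrum. Let $G_0,G_L\in U(m)$ satisfy $\det G_L=\det G_0\prod_l\det C_l$. There are $G_1,\dots,G_{L-1}\in U(m)$ and $G_l$-invariant subspaces $E_l$ $(0\le l\le L)$, of dimension at most $q$, such that:*

* *$U_l:=G_{l-1}^{-1}G_l\in C_l$;*
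* *$E_{l-1}$ separates $U_l$ for $l\le K$, and $E_l$ separates $U_l$ for $l>K$.*

*Proof.* Fix a subspace $E$ of dimension $q$. Since $q\le m\le q^2$, there are vectors $\xi_1,\dots,\xi_m$ spanning $E$ for which the $\xi_i\xi_i^*$ are linearly independent. Multiplying them by $(\sum\xi_i\xi_i^*)^{-1/2}$, we may assume $\sum\xi_i\xi_i^*=E$. Then $\xi_i=Ef_i$ for some orthonormal basis $(f_i)$.

Linear independence is the nonvanishing of a real-analytic function on the connected manifold of orthonormal bases. Hence $E$ separates a dense subset of each $C_l$.

Consider the endpoints $G_K$ of chains $G_0,\dots,G_K$ satisfying the required conditions for $l\le K$. Any tuple in $C_1\times\dots\times C_K$ can be perturbed, one entry at a time, to give such a chain. By Lemma 5.1, these endpoints are dense in a coset of $SU(m)$. They form a semialgebraic set by the Tarski–Seidenberg theorem, so they contain a dense open subset of that coset.

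The same holds, in the same coset, for chains constructed backwards from $G_L$. The two sets therefore meet. Take $E_K=0$. ∎

### 5.2 Models

A *model* consists of unitary matrices $\mathbf a,\mathbf b,V$, positive contractions $E^1,E^2$, and projections $F,P$, all of the same size. We put $U=\mathbf b^{-1}\mathbf a$ and $\mathbf w=V\mathbf bV^*$, and require
$$\begin{gathered}
[F,\mathbf a]=[F,\mathbf w]=0,\qquad(1-F)\mathbf a=(1-F)\mathbf w,\\
(1-F)E^1=(1-F)VE^2=0,\qquad FP=0.
\end{gathered}\tag{1}$$
Thus $V$ conjugates $\mathbf b$ to $\mathbf a$ away from $F$. We use two kinds of model.

**Absorbers.** Put $s=2\cdot57+1$, and let $\sigma\in U(s)$ be the cyclic shift sending the $j$th basis vector to the $(j-1)$st. Choose $\nu$ so large that, with $m=2s\nu$ and $q'=1+2s(L+1)q$,
$$\nu-q'\ge Lq+2sq'+1.\tag{2}$$
This is possible because $L$ is independent of $m$ and $q=O(\sqrt\nu)$. Put $M=Lm$.

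Choose $\lambda_1^0,\dots,\lambda^0_M\in\operatorname{sp}u$ as follows. In Case 1, they alternate between $\zeta_1$ and $\zeta_2$. In Case 2, they are distinct and lie alternately within $\delta/2$ of $\zeta_1$ and of $\zeta_2$. Divide them into $L$ consecutive groups of $m$. These groups define spread classes $C_1,\dots,C_L$.

On $\mathbb C^m=(\mathbb C^s\oplus\mathbb C^s)\otimes\mathbb C^\nu$, put
$$G_0=(1\oplus\sigma)\otimes1,\qquad G_L=(\sigma\oplus1)\otimes\operatorname{diag}(\omega,1,\dots,1),$$
choosing $\omega\in\mathbb T$ so that $\det G_L=\det G_0\prod_l\det C_l$.

In Case 1, Lemma 5.1 gives a chain with $G_{l-1}^{-1}G_l\in C_l$. Set $E_l=0$, $J_i=\{\lambda_i^0\}$, $a_l=G_l$ and $b_l=G_{l-1}$.

In Case 2, take the chain from Lemma 5.2. Fix $l$, and let $E$ be the subspace separating $U_l$. The map sending $c\in U(E)$, extended by the identity, to the eigenvalues of $U_lc$ has logarithmic derivative $X\mapsto(\langle Xf_i,f_i\rangle)_i$ at $1$. This derivative is onto, because $E$ separates $U_l$. The same is true for $c^{-1}U_l$.

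Consequently there are disjoint closed arcs $J_i$ centred at $\lambda_i^0$, and continuous maps $\lambda\mapsto c_l(\lambda)\in U(E)$ on $\prod_iJ_i$, with the following property. If
$$(a_l,b_l)=\begin{cases}(G_l,\;G_{l-1}c_l(\lambda)),&l\le K,\\ (G_lc_l(\lambda),\;G_{l-1}),&l>K,\end{cases}$$
then $b_l^{-1}a_l$ has as eigenvalues the $l$th group of coordinates of $\lambda$. We take $c_l(\lambda^0)=1$, and write $f_i(\lambda)$ for the unit eigenvectors. Shrink the arcs so that, for every $l$ and all $\lambda,\lambda'$,
$$\text{the $m$ operators }Ef_i(\lambda)f_i(\lambda')^*E\text{ are linearly independent.}\tag{3}$$

In both cases, let $Y_0\subseteq\mathbb C^\nu$ be the largest subspace, orthogonal to the first basis vector, for which $Y=(\mathbb C^s\oplus\mathbb C^s)\otimes Y_0$ is orthogonal to all the $E_l$. Its codimension is at most $q'$. Let $\Theta$ exchange the two copies of $\mathbb C^s$.

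For $\lambda\in\prod_i J_i$, the *absorber* with parameter $\lambda$ acts on $(\mathbb C^m)^L$ and is given by
$$\begin{gathered}
\mathbf a=\bigoplus_{l=1}^L a_l,\qquad\mathbf b=\bigoplus_{l=1}^L b_l,\qquad V(\xi_1,\dots,\xi_L)=(\xi_2,\dots,\xi_L,\Theta\xi_1),\\
E^1=\bigoplus_{l=1}^L E_l,\qquad E^2=\bigoplus_{l=1}^L E_{l-1},\\
F=E_1\oplus\dots\oplus E_{L-1}\oplus Y^\perp,\qquad P=Y^{\oplus L}.
\end{gathered}$$
In block $l<L$, both $\mathbf a$ and $\mathbf w$ agree with $G_l$ on $E_l^\perp$. In block $L$, both act on $Y$ as $(\sigma\oplus1)\otimes1$. So (1) holds. By (2),
$$\dim Y_0\ge\operatorname{rank}F+1.\tag{4}$$

**Constants.** In Case 2, choose continuous $\psi_i:\mathbb T\to[0,1]$ supported in $J_i$, with $\psi_i(\lambda_i^0)=1$. In Case 1, let $\psi_i(u)$ be the spectral projection at $\lambda_i^0$. By simplicity and compactness, some $\kappa\in(0,1/2]$ satisfies $\tau(\psi_i(u))\ge2\kappa$ for all $i$ and all $\tau\in T(A)$. Put
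$$\alpha=\frac{\kappa}{2M},\qquad\delta_0=\tfrac12\operatorname{dist}(J_1,J_2).$$
Choose $n$ with $1/(n-1)\le\alpha\kappa/8$. Then $n\ge3$ and $3/n<\alpha/4$.

**Towers.** Let $S\in U(n)$ be the cyclic shift. For $z,z'\in\mathbb T$ with $|z-z'|\ge\delta_0$, put $W=\operatorname{diag}(z',z,\dots,z)\in U(n)$. Each pair $(W,SW^l)$ is irreducible, and the eigenvalues of $SW^l$ form a regular $n$-gon.

Fix a continuous $\psi:\mathbb T\to[0,1]$ that is nonzero exactly on an open arc of length $3\pi/n$. Then $\psi(SW^l)$ has rank one or two. The *tower* with parameter $(z,z')$ acts on $(\mathbb C^n)^n$ and is given by
$$\begin{gathered}
\mathbf a=\bigoplus_{l=1}^nSW^l,\qquad\mathbf b=\bigoplus_{l=1}^nSW^{l-1},\qquad V(\xi_1,\dots,\xi_n)=(\xi_2,\dots,\xi_n,\xi_1),\\
E^1=\psi(\mathbf a),\qquad E^2=P=0.
\end{gathered}$$
Let $F$ be the support of $E^1$ in the first $n-1$ blocks, and the identity in the last block. Then (1) holds, and $\operatorname{rank}F\le3n$.

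## 6. A uniform perturbation result

Let $\mathcal F$ be the compact family of matrix tuples $(U,a,\beta,e_1,e_2)$ consisting of:

1. all $(U,a,1,1,1)$ with $U,a$ unitary of size at most $\max(M,n^2)$;
2. the diagonal blocks of
$$\big(U,\ \mathbf a,\ 1-\chi P,\ E^1+\gamma(1-E^1),\ E^2+\gamma(1-E^2)\big),$$
where $\gamma,\chi\in[0,1]$, $\gamma\chi=0$, and the model is a tower or, in Case 2 only, an absorber.

For two tuples, acting on $H$ and $H'$, define operators on $\operatorname{Hom}(H',H)$ by
$$\begin{aligned}
T_0X&=U^*XU'-X,& T_1X&=e_1Xe_1',\\
T_2X&=-U^*e_2Xe_2'U',& T_3X&=a^*\beta X\beta'a'-\beta X\beta'.
\end{aligned}$$

**Lemma 6.1.** *For any two members of $\mathcal F$, the ranges of $T_0,\dots,T_3$ span $\operatorname{Hom}(H',H)$.*

*Proof.* If $\eta$ is Hilbert–Schmidt orthogonal to these ranges, then
$$U\eta=\eta U',\qquad\beta(a\eta a'^*-\eta)\beta'=0,\qquad e_1\eta e_1'=e_2\eta e_2'=0.$$
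Taking adjoints exchanges the two tuples. We show that $\eta=0$.

Call a tuple *free* if $\beta=1$ and $e_1,e_2$ are invertible. Every other member of $\mathcal F$ is a tower block or an absorber block with $\gamma=0$; below, these terms refer to $\gamma=0$. If both tuples are free, the claim is immediate.

Suppose the first is a tower block and the second is free or a tower block. Then $\eta$ intertwines $(U',a')$ with the irreducible pair $(U,a)$, so it is zero or onto. The equation $e_1\eta e_1'=0$ gives $\psi(a)\eta=0$ or $\psi(a)^2\eta=0$, respectively. Since $\psi(a)\ne0$, we get $\eta=0$.

It remains to suppose that the first tuple is an absorber block. Its separating subspace $E$ equals $e_1$ or $e_2$. The range of $\eta$ is spanned by some of the $f_i(\lambda)$. By (3), $E$ is injective on the span of any two of these vectors.

* If the second tuple is free, then $E\eta=0$, so $\eta=0$.
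* If it is an absorber block with a different index $l$, then $U$ and $U'$ have disjoint spectra, so $\eta=0$.
* If it is an absorber block with the same index, then $\eta=\sum_i\eta_if_i(\lambda)f_i(\lambda')^*$ and $E\eta E=0$. Apply (3).
* If it is a tower block, then $U'$ has only two eigenvalues, so $\operatorname{rank}\eta\le2<n$. Since $E\beta=E$, the operator $\beta$ is injective on the range of $\eta$. The equation $\beta a\eta=\beta\eta a'$ now shows that $\ker\eta$ is $a'$-invariant. It is also $U'$-invariant and nonzero. Irreducibility gives $\eta=0$. ∎

**Proposition 6.2.** *There is $\varepsilon_0>0$, depending only on $\mathcal F$, with the following property.*

*Let $(u_0,a,\beta,e_1,e_2)$ be a tuple in $A$, and put $b=au_0^{-1}$. Suppose that every irreducible representation of the C\*-algebra it generates sends it to a direct summand of a member of $\mathcal F$, up to unitary equivalence. Let $A_0\subseteq A$ be a C\*-subalgebra that is a bimodule over this C\*-algebra.*

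*Then every unitary $u'\in u_0+A_0$ with $\|u'-u_0\|<\varepsilon_0$ has the form*
$$u'=c_0\,(bc_2)^{-1}\,c_3(ac_1)c_3^{-1}\,c_0^{-1},\tag{5}$$
*where, for some selfadjoint $X_0,\dots,X_3\in A_0$,*
$$c_0=e^{iX_0},\quad c_1=e^{ie_1X_1e_1},\quad c_2=e^{ie_2X_2e_2},\quad c_3=e^{i\beta X_3\beta}.$$

*Proof.* Let $C$ be the C\*-algebra generated by the five coordinate functions on $\mathcal F$. Its irreducible representations are summands of point evaluations. The hypothesis gives a unital homomorphism $C\to A$ sending the coordinate functions to the given tuple.

Regard the $T_j$ as elements of the projective tensor product $\mathcal B=C\widehat\otimes C^{op}$. We claim that $\sum_jT_jS_j=1$ for some $S_j\in\mathcal B$.

Otherwise, the $T_j$ lie in a maximal right ideal, and so generate a proper right ideal in a primitive quotient of $\mathcal B$. The algebraic tensor product $C\otimes C^{op}$ embeds in a product of matrix algebras of bounded size. Hence it, and therefore $\mathcal B$, satisfies a polynomial identity. By Kaplansky's theorem [Ka] and the Gelfand–Mazur theorem, the primitive quotient is a full matrix algebra.

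The images of $C$ and $C^{op}$ in this quotient are semisimple, commute, and generate it. They therefore have trivial centres. So the quotient is
$$\pi(C)\otimes\pi'(C)^{op}=\operatorname{End}(\operatorname{Hom}(H_{\pi'},H_\pi))$$
for irreducible representations $\pi,\pi'$. Lemma 6.1 passes to direct summands, and says that the $T_j$ generate this algebra as a right ideal. This contradiction proves the claim.

The algebra $\mathcal B$ acts contractively on $A_0$. Thus $(X_j)\mapsto\sum_jT_jX_j$ has a right inverse, with norm bounded in terms of $\mathcal F$ alone. The $T_j$ preserve adjoints, so the same holds on selfadjoint parts.

Let $\Psi(X)$ be the right side of (5). Near zero, $-i\log(u_0^*\Psi(X))$ takes values in $(A_0)_{sa}$. It vanishes at zero and has derivative $\sum_jT_jX_j$ there. Its second derivative is bounded by a universal constant on a ball of universal radius. Composing with the right inverse and applying the inverse function theorem gives $\varepsilon_0$. ∎

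## 7. Theorem A for non-scalar unitaries

The family $\mathcal F$, and hence $\varepsilon_0$, is now fixed.

### Step 1. Approximate eigenspaces

There are $u_0\in U^0(A)$ with $\|u-u_0\|<\varepsilon_0$, finitely many distinct $z_j\in\mathbb T$, and pairwise orthogonal nonzero positive contractions $g_j$ with $u_0g_j=z_jg_j$, such that the functions $r_j(\tau)=\tau(g_j)$ on $T(A)$ satisfy
$$\sum_jr_j>1-\alpha/4,\qquad\sum_{z_j\in J_i}r_j\ge\kappa\quad(1\le i\le M).\tag{6}$$

In Case 2, apply (T3) with a small $\varepsilon$, and let the $z_j$ be the points of the resulting finite set. For large $k$, obtain $u_0$ from $u_k$ by collapsing tiny disjoint arcs around the $z_j$ to those points. Let the $g_j$ be bump functions of $u_k$, supported in these arcs and equal to $1$ at their centres. Discard those that are zero. The first inequality follows from (T3). The second follows from
$$\tau(\psi_i(u_0))\le\sum_{z_j\in J_i}r_j(\tau)+1-\sum_jr_j(\tau),$$
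since $\psi_i(u_0)$ is close to $\psi_i(u)$ and $\sum_j r_j$ is as close to $1$ as we wish.

In Case 1, let $g_1,g_2$ be the spectral projections of $u$ at $\zeta_1,\zeta_2$. Perform the same approximation only in the complementary corner, if it is nonzero. This is permitted by (T2). Then $u-u_0$ is orthogonal to $g_1+g_2$.

### Step 2. Allocating the trace to models

We construct a finite list of models, indexed by $k$, and weights $\rho_k\ge0$ in $\operatorname{Aff}T(A)$. Let $N_k$ be the size of the $k$th model, and let $n_{kj}$ be the multiplicity of $z_j$ in its matrix $U$. All eigenvalues will be among the $z_j$, and we will have
$$\sum_kn_{kj}\rho_k\le r_j,\qquad\sum_kN_k\rho_k>1-\frac\alpha2,\qquad\sum_{k\text{ absorber}}\rho_k=\alpha.\tag{7}$$
We use the Riesz decomposition and refinement properties of $\operatorname{Aff}T(A)$, which hold because $T(A)$ is a Choquet simplex.

For each $i$, use (6) to write $\alpha=\sum_{z_j\in J_i}r_{ij}$ with $0\le r_{ij}\le r_j/(2M)$. Take a common refinement of these $M$ decompositions. Its term indexed by $(j_1,\dots,j_M)$ is the weight of the absorber with parameter $(z_{j_1},\dots,z_{j_M})$. The unused part $r_j'$ of $r_j$ satisfies $r_j'\ge r_j/2$.

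Put $t_j=(1-\alpha/4)r_j'/(n(n-1))$. Choose $i(j)\in\{1,2\}$ with $\operatorname{dist}(z_j,J_{i(j)})\ge\delta_0$. For $i=1,2$,
$$n\sum_jt_j\le\frac1{n-1}\le\frac\alpha4\sum_{z_{j'}\in J_i}r'_{j'}.$$
By refinement, we can write $t_j=\sum_{z_{j'}\in J_{i(j)}}t_{jj'}$, with $t_{jj'}\ge0$ and $n\sum_jt_{jj'}\le(\alpha/4)r'_{j'}$. Give the tower with parameter $(z_j,z_{j'})$ the weight $t_{jj'}$. In that tower, $z_j$ has multiplicity $n(n-1)$ and $z_{j'}$ has multiplicity $n$. This proves (7).

The towers contribute at most $3/n<\alpha/4$ to $\sum_k(\operatorname{rank}F_k)\rho_k$. Hence (4) and (7) give
$$1-\sum_k(N_k-\operatorname{rank}F_k)\rho_k<\dim Y_0\sum_{k\text{ absorber}}\rho_k.\tag{8}$$
Perturb the weights slightly so that they are strictly positive, $\sum_kn_{kj}\rho_k<r_j$, and (8) still holds.

By (T1), choose modules $H_k$ of rank $\rho_k$, and embed $\bigoplus_kH_k^{n_{kj}}$ in $\overline{g_jA}$ for each $j$. After a scalar change of basis, we obtain pairwise orthogonal right ideals $\mathbb C^{N_k}\otimes H_k\subseteq A$. On each, $u_0$ acts as the matrix $U$ of the corresponding model.

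Choose $h_k\in\mathcal K(H_k)$ with $0\le h_k\le4$, and put $H_k'=\overline{(h_k-3)_+H_k}$. Using approximate units, arrange that (8) holds with $\operatorname{rk}H_k'$ in place of $\rho_k$.

### Step 3. An exact equation with a small defect

Define $\phi_k:C_0((0,4],M_{N_k})\to A$ by $\phi_k(x\otimes g)=x\otimes g(h_k)$. For continuous functions $x_k:[0,4]\to M_{N_k}$ with $x_k(0)=1$, write
$$\langle x\rangle=1+\sum_k\phi_k(x_k-1).$$
Let $\gamma$ equal $1$ on $[0,1]$ and $0$ on $[2,4]$. Let $\chi$ equal $0$ on $[0,2]$ and $1$ on $[3,4]$. Interpolate both linearly. Using principal logarithms and suppressing the index $k$, set
$$\begin{gathered}
b=\langle e^{\min(t,1)\log\mathbf b}\rangle,\qquad v=\langle e^{\min(t,1)\log V}\rangle,\qquad a=bu_0,\qquad w=vbv^*,\\
\beta=\langle1-\chi P\rangle,\qquad e_j=\langle E^j+\gamma(1-E^j)\rangle,\qquad f=\langle1-\chi(1-F)\rangle.
\end{gathered}$$
The unitaries $a,b,v,w$ lie in $U^0(A)$. Moreover, $w=e^{i\ell}$ for a selfadjoint $\ell$ commuting with $f$. Indeed, conjugate the displayed logarithm of $b$ by $v$. For $t\ge1$ this gives $\log\mathbf w$, which commutes with $F$, while $f=1$ for $t\le2$.

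In Case 2, put $A_0=A$. In Case 1, redefine $\beta,e_1,e_2$ by using the constant function $1$ on every absorber, and let $A_0$ be the two-sided annihilator of $\sum_{k\text{ absorber}}\phi_k(\chi1)$. This sum commutes with $u_0,a,\beta,e_1,e_2$, so $A_0$ is a bimodule as required. It contains $u-u_0$ by Step 1.

An irreducible representation of the C\*-algebra generated by $u_0$ and the ranges of the $\phi_k$ is either evaluation at some $(k,t)$, or a character annihilating all these ranges. In each such representation, $(u_0,a,\beta,e_1,e_2)$ becomes a direct sum of members of $\mathcal F$. So Proposition 6.2 applies, and (5) holds with $u'=u$.

Put
$$c=w^{-1}ac_1,\qquad c'=vc_2v^*.$$
By (1), $(1-f)(w^{-1}a-1)=0$. The elements $(1-f)e_1$ and $(1-f)ve_2$ are zero in Case 2, and annihilate $A_0$ in Case 1. Therefore
$$f(c-1)=(c-1)f=c-1,\qquad f(c'-1)=(c'-1)f=c'-1.\tag{9}$$
Both $c$ and $c'$ lie in $U^0(A)$, and (5) gives
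$$\Delta(c^{-1}c')=-\Delta(u)=0.\tag{10}$$

Let $H'=\bigoplus_{k\text{ absorber}}H_k'$. The right ideal $Y^{\oplus L}\otimes H'$ consists of $L$ blocks, each containing $2s$ copies of $Y_0\otimes H'$. Call these copies *slots*. By construction:

* $f$ and $c_3-1$ annihilate every slot;
* $v$ permutes the slots according to $V$;
* $w$ acts on the slots of the last block as $\sigma\oplus1$.

Also, $f$ annihilates each $(1-F_k)\mathbb C^{N_k}\otimes H_k'$. By (8),
$$\operatorname{rk}\overline{fA}<\operatorname{rk}(Y_0\otimes H').\tag{11}$$

If $d\in U^0(A)$ is supported on the slots, then it commutes with $c_3$. Equation (5) gives
$$(c_0d)^{-1}u(c_0d)=(bc_2d)^{-1}\,c_3(ac_1d)c_3^{-1}.\tag{12}$$
It therefore suffices to find such a $d$ for which
$$ac_1d=wcd\qquad\text{and}\qquad v(bc_2d)v^*=wc'\,vdv^*\tag{13}$$
are conjugate by an element of $U^0(A)$.

### Step 4. Absorbing the defect

Identify $D=\mathcal K(Y_0\otimes H')$ with the hereditary subalgebra of slot $s+1$ in the last block. The unitary $w$ acts trivially on this slot. By (11), $\overline{fA}$ embeds in it. This gives an embedding $\iota:\operatorname{her}(f)\to D$ and a copy of $M_2(\operatorname{her}(f))$ in $A$, with diagonal corners $\operatorname{her}(f)$ and $\iota(\operatorname{her}(f))$. Extend $\iota$ to unitizations.

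Put $\vartheta(t)=\pi(t-\frac12)_+$ and $g(t)=\min(2t,1)$, and define
$$R=\exp\begin{pmatrix}0&-\vartheta(f)\\ \vartheta(f)&0\end{pmatrix}\in U^0(A),\qquad w_0=e^{ig(f)\ell}\in U^0(\operatorname{her}(f)).$$
Since $\vartheta(1)=\pi/2$, equation (9) shows that conjugation by $R$ exchanges $c$ with $\iota(c)$, and $c'$ with $\iota(c')$.

The unitary $R$ commutes with $w_0\iota(w_0)$, because $w_0$ commutes with $f$. It also commutes with $ww_0^{-1}$, which acts trivially on both $\overline{\vartheta(f)A}$ and the chosen slot. Setting $\bar c=\iota(w_0c)$ and $\bar c'=\iota(w_0c')$, we obtain
$$R\,(wc\,\bar c')\,R^*=wc'\,\bar c.\tag{14}$$

By (T2), $\bar c,\bar c'\in U^0(D)$. By (10) and (T2), the unitary $\bar c^{-1}\bar c'=Rc^{-1}c'R^*$ has determinant zero in $D$. The algebra $D$ satisfies the hypotheses of Theorem NR. So Theorem B gives $x_i,y_i\in U^0(D)$ with
$$\bar c'=\bar c\prod_{i=1}^{57}(x_i,y_i).$$
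Define diagonal $s\times s$ matrices
$$\begin{aligned}
\Lambda&=\operatorname{diag}(\bar c,\ x_1y_1x_1^{-1},\ y_1^{-1},\ \dots,\ x_{57}y_{57}x_{57}^{-1},\ y_{57}^{-1}),\\
\Lambda'&=\operatorname{diag}(\bar c',\ y_1,\ y_1^{-1},\ \dots,\ y_{57},\ y_{57}^{-1}).
\end{aligned}$$
For each, the ordered product of the diagonal entries is $\bar c'$. Let $Q$ be diagonal with entries
$$Q_j=(\Lambda_1'\cdots\Lambda_j')^{-1}\Lambda_1\cdots\Lambda_j\in U^0(D).$$
Then $Q_s=1$ and $Q_{j-1}\Lambda_jQ_j^{-1}=\Lambda_j'$, with indices modulo $s$. That is,
$$Q\,\sigma\Lambda\,Q^{-1}=\sigma\Lambda'.$$

Let $d\in U^0(A)$ be the unitary supported on the slots that equals $\Lambda\oplus\Lambda'$ in every block. Then $vdv^*$ agrees with $d$ in the first $L-1$ blocks, and equals $\Lambda'\oplus\Lambda$ in the last. Conjugate $wcd$ successively by three unitaries.

1. Use $Q$ on the first $s$ slots of the last block. There $w$ acts as $\sigma$, so this replaces $\Lambda$ by $\Lambda'$.
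2. Use $\operatorname{diag}(1,x_1,1,\dots,x_{57},1)$ on the last $s$ slots of that block. There $w$ acts trivially, so this changes every entry of $\Lambda'$ except the first into the corresponding entry of $\Lambda$.
3. Use $R$. It commutes with the entries in all other slots. By (14), it replaces $c$ by $c'$ and the remaining entry $\bar c'$ by $\bar c$.

The result is $wc'\,vdv^*$, and all three conjugating unitaries lie in $U^0(A)$. So the unitaries in (13) are conjugate in $U^0(A)$.

By (12), $u$ is conjugate in $U^0(A)$ to $B^{-1}GBG^{-1}=(B^{-1},G)$, where $B=bc_2d$ and $G$ lie in $U^0(A)$. Together with Section 4, this proves Theorem A. ∎
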